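\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Teo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}\newcommand{\s}{\sigma}\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm i}\newcommand{\vphi}{\varphi}
\newcommand{\bA}{\mathbb A}\newcommand{\bB}{\mathbb B}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}\newcommand{\fa}{\mathfrak a}
\newcommand{\jap}[1]{\langle #1\rangle}\newcommand{\av}{\operatorname{av}}

\begin{document}

\title[Deep water waves with arbitrary wave numbers]
{Quasi-periodic traveling gravity waves on deep water with arbitrary wave numbers}
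\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two dimensional, space periodic, pure gravity water waves equations in infinite
depth. For \emph{every} finite set of nonzero integer wave numbers we construct small
quasi-periodic traveling waves, for a set of amplitudes of density one at the origin. This
removes from the existence theorem of Feola and Giuliani both the genericity assumption and the
exclusion of opposite wave numbers. The linearized equations are always reducible to constant
coefficients. The waves are linearly stable as soon as the linear frequencies satisfy no integer
relation of length at most six. The main new difficulty is that resonant wave numbers may drive
a slow surface current, whose action on very short waves is not perturbative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with small waves on the surface of an infinitely deep, two dimensional,
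irrotational perfect fluid, periodic in the horizontal direction and subject to gravity alone.
In the linear theory one may superpose any finite number of traveling waves. We ask which of
these superpositions persist as time quasi-periodic solutions of the full equations. This is a
small divisor problem in which only the amplitudes are available to tune the frequencies.

Feola and Giuliani \cite{FG} proved persistence and linear stability, for most amplitudes, under
two hypotheses on the set $S$ of excited wave numbers. The set must be \emph{generic}, that is,
it must avoid the zeros of a polynomial which is not made explicit, and it must not contain two
opposite integers. To our knowledge neither hypothesis has been removed since. We show that
existence requires neither of them.

\begin{Teo}
Small quasi-periodic traveling gravity waves on deep water bifurcate from every finite set of
wave numbers, for asymptotically almost all amplitudes.
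\end{Teo}

\subsection{Formulation of the problem}
Let $\eta(t,x)$, $x\in\T=\R/2\pi\Z$, be the elevation of the surface, $\psi$ the trace of the
velocity potential and $G(\eta)$ the Dirichlet-Neumann operator. With unit gravity the equations
are
\begin{equation}\label{WW}
\eta_t=G(\eta)\psi,\qquad
\psi_t=-\eta-\frac12\psi_x^2+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)} .
\end{equation}
We denote by $(V,B)$ the velocity of the fluid at the surface. Fix a set
$S\subset\Z\setminus\{0\}$ of $\nu\geq1$ \emph{tangential sites}, and put $v=(j)_{j\in S}$,
$\bar\omega=(\sqrt{|j|})_{j\in S}$. The linear waves supported on $S$ are
$U_\zeta(vx-\bar\omega t)$, where
\[
U_\zeta(\vartheta)=\sum_{j\in S}\sqrt{2\zeta_j}\,
\big(|j|^{1/4}\cos\vartheta_j,\ |j|^{-1/4}\sin\vartheta_j\big),\qquad \zeta\in(0,\infty)^\nu .
\]
The first nonlinear corrections of the frequencies are expressed by the integers
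\begin{equation}\label{Tjk}
T_{jk}=(2-\delta_{jk})\,jk\min(|j|,|k|),\qquad \bA=(T_{jk})_{j,k\in S}.
\end{equation}
For $\ell\in\Z^\nu$ we write $|\ell|=\sum|\ell_j|$.

\begin{Teo}\label{main}
Let $S\subset\Z\setminus\{0\}$ be any finite nonempty set, and let $s,K>0$. There is a Borel set
$\mathfrak A\subset(0,\infty)^\nu$, with $\varrho^{-\nu}|\mathfrak A\cap(0,\varrho)^\nu|\to1$ as
$\varrho\to0$, such that the following holds for all $\zeta\in\mathfrak A$.

\noindent{\rm(i) \bf Existence.} System \eqref{WW} has a classical solution
$(\eta,\psi)=U(vx-\tilde\omega t)$ with
\[
\|U-U_\zeta\|_{H^s(\T^\nu)}\le|\zeta|^{3/4},\qquad
|\tilde\omega-\bar\omega-\bA\zeta|\le|\zeta|^{5/4}.
\]
In the frame moving with the mean speed $c$ of the surface particles, its frequency vector
$\omega=\tilde\omega-cv$ is Diophantine. If $\ker\bA\cap\bar\omega^\perp=\{0\}$, then
$\tilde\omega$ is Diophantine as well.

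\noindent{\rm(ii) \bf Reducibility.} Consider the equations linearized at this solution, for
perturbations $(\hat\eta,\hat\psi)$ with $\int\hat\eta\,dx=0$, in the norm
$\|\hat\eta\|_{H^{s-1/4}}+\|\hat\psi-B\hat\eta\|_{\dot H^{s+1/4}}$. A quasi-periodic change of
variables, bounded together with its inverse, transforms them into $\ii w_t=\cD_\infty w$ with
$\cD_\infty$ constant and block diagonal. The blocks are finite matrices, and all but finitely
many are real numbers. The tangential block has size $2\nu$ and square zero. Every other block
is within $|\zeta|^K$ of a Hermitian matrix.

\noindent{\rm(iii) \bf Linear stability.} If
\begin{equation}\label{NR}
\bar\omega\cdot\ell\neq0\qquad\text{for }\ 0<|\ell|\le6,
\end{equation}
then all the blocks other than the tangential one are Hermitian. Hence the component of any
perturbation normal to the invariant torus is bounded for all times.
\end{Teo}

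Some comments are in order.

\smallskip\noindent$\bullet$
Condition \eqref{NR} and $\det\bA\ne0$ are among the generic conditions imposed in \cite{FG}.
Thus Theorem \ref{main} contains the existence, measure and stability statements of that work.
Condition \eqref{NR} holds, for instance, whenever the numbers $|j|$, $j\in S$, have distinct
squarefree parts.

\smallskip\noindent$\bullet$
Parts (i) and (ii) cover $S=\{\pm1,\dots,\pm n\}$, any set of perfect squares, and sets such as
$\{1,4\}$ for which the twist matrix $\bA$ is singular. For $S=\{1,-1\}$ they give
traveling-standing waves, which were computed numerically in \cite{Wi}.

\smallskip\noindent$\bullet$
We do not prove linear stability when \eqref{NR} fails. In that case (ii) only says that there
are at most finitely many unstable directions, with growth rates below any prescribed power of
the amplitude.

\medskip\noindent\textbf{Literature.}
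Time periodic standing waves on deep water were constructed in \cite{IPT}, and with surface
tension in \cite{AB}. Quasi-periodic standing waves were obtained in \cite{BM,BBHM},
quasi-periodic traveling waves with constant vorticity in \cite{BFM1,BFM2}, and three
dimensional ones in \cite{FMT}; see the survey \cite{Be}. These quasi-periodic results hold for
most values of a physical parameter. The closest work to ours is \cite{FG}. From it we take the
systematic use of momentum conservation, and the idea of reading the first corrections of the
Floquet exponents from the quartic normal form of \cite{DZ,CW}. We do not use its KAM theorem.

\subsection{Scheme of the proof}
We call $\ell\in\Z^\nu$ \emph{slow} if $\bar\omega\cdot\ell=0$, and we let $\e$ be the size of
the wave.

\smallskip\noindent(i) \emph{Lagrangian variables.}
We parametrize the surface by particle labels. The linearized operator then contains no
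transport term, and the twist matrix of the frequency $\omega$ is triangular, hence invertible
for every $S$.

\smallskip\noindent(ii) \emph{Non-degeneracy.}
Lemma \ref{arith} shows that, for every $S$, the quartic normal form breaks every resonance
involving at most two normal modes. A rational normal form, of the kind used in \cite{BFG}, then
gives approximate solutions and approximate Floquet solutions of any order.

\smallskip\noindent(iii) \emph{Resonant zones.}
A slow harmonic is a pattern moving with speed $O(\e^2)$. This is the group velocity of waves
with wave number $|k|\sim\e^{-4}$, and there we cannot eliminate it. We keep it in a resonant
normal form, in the spirit of \cite{PS,BLM}. In a moving frame each resonant zone gives a
constant Hermitian matrix of size $O(\e^{-4})$.

\smallskip\noindent(iv) \emph{Blocks.}
We have little information on the eigenvalues of these matrices, so we cannot impose all the
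second Melnikov conditions. We gather the remaining resonances into blocks by rotations as in
\cite{El}. Non-Hermitian blocks of fixed size occur in \cite{EGK}; ours may have unbounded size.
The key observation is that zones of opposite Krein sign never meet, so that in each block one
sign occurs at most once. This gives resolvent bounds with an exponent independent of the size.

\smallskip\noindent(v) \emph{Iteration.}
A single scheme solves the nonlinear equation and reduces its linearization. As in \cite{BB}, we
let the approximate inverse lose a fraction of the high Sobolev index. The whole linear analysis
can then be done at one fixed regularity.

\medskip\noindent\textbf{Plan of the paper.}
Section \ref{sec:fs} contains the tools. Sections \ref{sec:lag}--\ref{sec:NM} carry out steps
(i)--(v) in this order.

\section{Functional setting}\label{sec:fs}

\subsection{Parameters and norms}
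Let $\bB=(T_{jk}-2jk|k|)_{j,k\in S}$. By \eqref{Tjk},
\begin{equation}\label{B}
\bB_{jj}=-|j|^3,\qquad \bB_{jk}=-2jk\,(|k|-|j|)_+\quad(j\ne k).
\end{equation}
When $S$ is ordered by modulus this integer matrix is triangular, so it is invertible. We write
$\zeta=\e^2\xi$ and use as equivalent parameters $\xi$ and
\[
p=\bar\omega+\e^2\bB\xi .
\]
The gradient $\nabla$ is taken with respect to $p$. We set $|v|=\max_S|j|$,
$\jap{\cdot}=\max(1,|\cdot|)$ and
\[
\tau=(4\nu+2)(\nu+4)+2,\qquad r=8\tau,\qquad s_0=\nu+4 .
\]
The norm of $H^s(\T^\nu)$ is $\|\cdot\|_s$, and $\av$ is the average on $\T^\nu$.

Our objects depend on $\xi$ in a closed set. The norms $\|\cdot\|_s$, the norms $|\cdot|_b$ and
the symbol seminorms below, and the remainders $O(\e^q)$, always include $r$ derivatives in
$\xi$ in the sense of Whitney. The usual estimates for products, compositions and inverses hold.
There is a linear extension operator whose norm does not depend on the closed set or on the
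target space; see \cite[Ch.~VI]{St} and \cite[App.~B]{BBHM}.

Constants $C$ may depend on all the fixed data, but not on $\e$, which is chosen last. A quantity
is \emph{moderate} if it is bounded by $C\e^{-C'}$, where $C'$ may depend on $\nu$ and on the
indices of the norm in question, but \emph{not} on the orders of expansion $Q,Q'$ introduced
later.

\subsection{Linear operators}
A \emph{state} $a=(\s,k)\in\{\pm1\}\times(\Z\setminus\{0\})$ has a \emph{sign} $\s_a=\s$ and a
\emph{label} $k_a=k$. Let $\ell^2_s$ be the space of sequences indexed by the states, with weight
$\jap{k_a}^s$. Put $J=\operatorname{diag}(\s_a)$ and $A^\dagger=JA^*J$. We call $A$
$J$-symmetric, $J$-skew or $J$-unitary if $A^\dagger=A$, $-A$ or $A^{-1}$ respectively.

All our operators have the form $A(\vphi)=\sum_\ell A(\ell)e^{\ii\ell\cdot\vphi}$,
$\vphi\in\T^\nu$, with $A_{aa'}(\ell)=0$ unless $k_a-k_{a'}=v\cdot\ell$. They act on
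\emph{traveling functions} $w(\vphi)=\sum w(\ell)e^{\ii\ell\cdot\vphi}$, for which $w_a(\ell)=0$
unless $k_a=v\cdot\ell$. A pair of functions $f^\pm(\theta)$ on $\T^\nu$ defines a traveling
function by expanding $f^\pm(\vphi+v\alpha)$ in the basis $e^{\ii k\alpha}$.

The \emph{rotation} $w_a=e^{\ii m_a\cdot\vphi}w'_a$, $m_a\in\Z^\nu$, replaces the label $k_a$ by
$k_a-v\cdot m_a$. It subtracts $\omega\cdot m_a$ from the corresponding diagonal entry of
$\ii\omega\cdot\pa_\vphi+A$.

Remainders are measured by
\[
|R|_b=\sum_\ell\big(\jap\ell^b\|R(\ell)\|+\|R(\ell)\jap k^b\|\big),
\]
where $\|\cdot\|$ is the operator norm on $\ell^2_0$. These norms satisfy the usual interpolation
inequalities, and $|RR'|_b\le C(|R|_b|R'|_0+|R|_0|R'|_b)$.

Write $A^{\s'\s}(\ell,k)$ for the entry of $A(\ell)$ from $(\s,k)$ to $(\s',k+v\cdot\ell)$, set
to zero if one of the two labels vanishes. We call $A$ \emph{sign-diagonal} if
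$A^{+-}=A^{-+}=0$. Let $m(k)$ be a weight with $m(k+h)\le C\jap h^Cm(k)$. We write
$A\in\Sigma(m)$ if
\[
|\Delta_k^iA^{\s'\s}(\ell,k)|\le C_{i,b}\jap\ell^{-b}\jap k^{-i}m(k)\qquad\text{for all }i,b,
\]
where $\Delta_k$ is the finite difference, and we put $\Sigma^t=\Sigma(\jap k^t)$. Each estimate
below uses finitely many seminorms, so it applies to coefficients of sufficiently high finite
regularity.

\begin{lemma}\label{calc}
{\rm(a)} The classes $\Sigma(m)$ are stable under adjoints, and
$\Sigma(m)\Sigma(m')\subset\Sigma(mm')$. The commutator of two sign-diagonal elements belongs to
$\Sigma(mm'\jap k^{-1})$.

\noindent{\rm(b)} The exponential is an analytic map on $\Sigma^0$.

\noindent{\rm(c)} Let $G$ be $J$-skew, with $G^{\s\s}$ moderate in $\Sigma^{1/2}$ and
$G^{\s,-\s}$ bounded in $\Sigma^0$. For $|t|\le1$, the derivatives of order $i$ of $e^{tG}$ in
$(\vphi,\xi)$ have moderate norm from $\ell^2_s$ to $\ell^2_{s-i/2}$. Consequently, for each $b$
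there is $b'$ such that $|e^{-tG}Re^{tG}|_b/|R|_{b'}$ is moderate.
\end{lemma}

\begin{proof}
Part (a) follows from
$(AA')(\ell,k)=\sum_{\ell'}A(\ell-\ell',k+v\cdot\ell')A'(\ell',k)$. In a commutator the terms
without shifts cancel, and each remaining term contains a difference in $k$. The same formula
shows that the norms
$\sum_{i\le b}\sum_\ell\jap\ell^{b-i}\sup_k\jap k^i|\Delta^i_kA|$ are submultiplicative up to a
constant, which gives (b).

In (c) the sign-diagonal part of $G$ is skew-adjoint, so $e^{tG}$ is bounded on $\ell^2_0$. The
commutator $[\jap k^s,G]$ has order $s-1/2$. Duhamel's formula therefore gives a bound on
$\ell^2_s$ which is polynomial in the seminorms of $G$, by induction on $s\geq0$ in steps of
$1/2$, and by duality for $s<0$. For the derivatives, iterate
$\pa e^{tG}=\int_0^te^{(t-t')G}(\pa G)e^{t'G}dt'$.
\end{proof}

\subsection{Admissible matrices}
A finite $J$-symmetric matrix is \emph{admissible} if its size is at most $2\nu$, or if one of
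the two signs occurs at most once in $J$. For fixed $J$ the admissible matrices form a real
vector space.

\begin{lemma}\label{syl}
Let $A,A'$ be admissible. Suppose that their sizes, and their norms modulo real multiples of the
identity, are at most $M$. If their spectra are at distance at least $\epsilon_0\in(0,1]$, then
$Y\mapsto AY-YA'$ has an inverse of norm at most $CM^{4\nu+1}\epsilon_0^{-4\nu-2}$.
\end{lemma}

\begin{proof}
We claim that $\|(z-A)^{-1}\|\le CM^{2\nu}d^{-2\nu-1}$ if $z$ has distance at least $d\le1$ from
the spectrum. By the maximum principle we may assume that the distance equals $d$. We may also
assume $\|A\|\le M$. The claim is clear if $J$ is definite, and follows from the Schur form if
the size is at most $2\nu$.

Otherwise we may suppose that $J$ has exactly one minus sign. We use the classical definitizing
polynomial \cite{La}. By Pontryagin's theorem \cite{GLR}, $A$ has an eigenvector $x$, say
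$Ax=\lambda x$, with $(Jx,x)\le0$. The form $(J\cdot,\cdot)$ is nonnegative on the
$J$-orthogonal complement of $x$, which contains the range of $A-\bar\lambda$. Hence
$P=Jq(A)\geq0$, where $q(z)=(z-\lambda)(z-\bar\lambda)$.

Since $PA=A^*P$, the matrix $A$ is self-adjoint for the semidefinite product $(P\cdot,\cdot)$.
Thus $\|P^{1/2}(z-A)^{-1}y\|\le d^{-1}\|P^{1/2}y\|$, and $\|q(A)(z-A)^{-1}\|\le CM^2/d$. Now
\[
q(z)(z-A)^{-1}=q(A)(z-A)^{-1}+z+A-2\operatorname{Re}\lambda ,
\]
and $|q(z)|\geq d^2$ because $\bar\lambda$ is an eigenvalue too. This proves the claim.

The inverse in the statement is $Y\mapsto\pm\frac1{2\pi\ii}\oint(z-A)^{-1}Y(z-A')^{-1}dz$. The
contour is the boundary of the $\epsilon_0/2$-neighborhood of the spectrum of $A$, and has length
at most $\pi M$.
\end{proof}

The eigenvalues of a smooth admissible family need not be Lipschitz. The following substitute is
inspired by the semialgebraic methods of \cite{Bo}.

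\begin{lemma}\label{var}
Let $A(t)$ be admissible, for $t$ in an interval of length at most one, with size and $C^r$ norm
at most $M$. For $N\geq1$ there are an admissible family $\tilde A(t)$ with
$\|A-\tilde A\|\le N^{-\tau}$, and a set of measure at most $CM^5N^{-3/8}$ on the complement of
which the ordered real parts of the eigenvalues of $\tilde A$ are $N^{1/2}$-Lipschitz.
\end{lemma}

\begin{proof}
Divide the interval into $O(MN^{1/8})$ pieces of length at most $M^{-1}N^{-1/8}$. On each piece
let $\tilde A$ be a Taylor polynomial of degree $r-1$. If $x$ is the real part of an eigenvalue of
$\tilde A(t)$, then $\det(\tilde A(t)\otimes I+I\otimes\overline{\tilde A(t)}-2x)=0$. This
polynomial in $t$ has degree at most $rM^2$, and it is nonzero for all but finitely many $x$.

By Banach's indicatrix formula, each ordered real part has variation $O(M^3)$ on each piece. Its
total variation, jumps included, is therefore $O(M^4N^{1/8})$. By the maximal inequality, a
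function of total variation $\mathsf V$ is $N^{1/2}$-Lipschitz outside a set of measure
$C\mathsf VN^{-1/2}$. Sum over the eigenvalues.
\end{proof}

\section{The nonlinear functional setting}\label{sec:lag}

We look for a surface parametrized by particle labels,
\[
Z=(x,Y)=\big(\alpha+ct+X(\theta),\,Y(\theta)\big),\qquad
\theta=\vphi+v\alpha,\quad\vphi=-\omega t .
\]
Let $\Phi$ be the bounded harmonic function in the fluid with boundary value $\Psi(\theta)$, and
put $\cG\Psi=(x_\alpha\Phi_y-Y_\alpha\Phi_x)(Z)$. Define
\[
F_1=x_\alpha Y_t-x_tY_\alpha-\cG\Psi,\qquad
F_2=\Psi_t-\tfrac12|Z_t|^2+Y,\qquad
F_3=Z_t\cdot Z_\alpha-\Psi_\alpha .
\]
The equations $F_1=F_3=0$ say that $Z_t=(\Phi_x,\Phi_y)(Z)$, and then $F_2=0$ is Bernoulli's law.
A constant value of $F_2$ is removed by translating $Y$. It thus suffices to solve
\[
\cF(\cU):=(F_1,\ F_2-\av F_2,\ F_3)=0,\qquad \cU=(X,Y,\Psi,c,\omega).
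\]
We take $X,\Psi$ odd and $Y$ even. Then $F_1$ is odd and $F_2,F_3$ are even.

The operator $\cG$ is symmetric in $L^2(d\alpha)$ and annihilates constants. View $Z$ as a
complex number and let $\mathcal I$ be the integral operator with the smooth kernel
\[
\frac1{2\pi}\Big[Z_\alpha(\alpha)\cot\frac{Z(\alpha)-Z(\alpha')}2-\cot\frac{\alpha-\alpha'}2\Big].
\]
If $\mathcal H$ is the Hilbert transform, Cauchy's formula gives $(\mathcal H+\mathcal I)f=\ii f$
for $f=\Psi_\alpha-\ii\cG\Psi$. Taking real parts,
\begin{equation}\label{DN}
\cG=(1-\operatorname{Im}\mathcal I)^{-1}(\mathcal H+\operatorname{Re}\mathcal I)\pa_\alpha .
\end{equation}
Hence $\cG-|\pa_\alpha|$ is smoothing and depends analytically on small $(X,Y)$. By the standard
composition estimates, $\cF$ is smooth from $H^{s+s_0}$ to $H^s$ for $s\geq s_0$, and
\begin{equation}\label{tame}
\|\cF(\cU)\|_s\le C_s(1+\|\cU\|_{s+s_0})
\end{equation}
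in a fixed $H^{2s_0}$-neighborhood of $(0,0,0,0,\bar\omega)$.

We describe a variation $\hat\cU$ by
\[
\rho=x_\alpha\hat Y-Y_\alpha\hat X,\qquad\phi=\hat\Psi-Z_t\cdot\hat Z,\qquad
\gamma=\hat X/x_\alpha,\qquad\varpi=\hat\omega+\hat c\,v,\qquad\hat c,
\]
where $\hat Z=(\hat X,\hat Y)=\gamma Z_\alpha+(0,\rho/x_\alpha)$. Let $E_j=(\rho_j,\phi_j)$
correspond to the variation $\pa_{\theta_j}(X,Y,\Psi)$, and put
\[
\fa=(1+Y_{tt})/x_\alpha .
\]

\begin{lemma}\label{lin}
Up to terms whose $H^{s_0}$ norm is at most $C\|\cF(\cU)\|_{2s_0}\|\hat\cU\|_{2s_0}$,
\begin{align*}
(dF_1,dF_2)\hat\cU&=(\rho_t-\cG\phi,\ \phi_t+\fa\rho)-\textstyle\sum_j\varpi_jE_j,\\
dF_3\,\hat\cU&=|Z_\alpha|^2(\gamma_t+\hat c)+Y_\alpha(\rho/x_\alpha)_t-Y_{t\alpha}\rho/x_\alpha
-\phi_\alpha-Z_\alpha\cdot(\varpi\cdot\pa_\theta)(X,Y).
\end{align*}
\end{lemma}

\begin{proof}
First let $\hat c=\hat\omega=0$. The variation of $x_\alpha Y_t-x_tY_\alpha$ is
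$\rho_t+(Y_t\hat X-x_t\hat Y)_\alpha$. Since $-\cG\Psi$ is the $\alpha$-derivative of the trace
of the harmonic conjugate of $\Phi$, the variation of $\cG\Psi$ is
\[
\cG(\hat\Psi-\Phi_x\hat X-\Phi_y\hat Y)+(\Phi_y\hat X-\Phi_x\hat Y)_\alpha .
\]
The vector $Z_t-(\Phi_x,\Phi_y)$ is linear in $(F_1,F_3)$, so we obtain $dF_1$. Next,
\[
dF_2\,\hat\cU=\phi_t+Z_{tt}\cdot\hat Z+\hat Y=\phi_t+\fa\rho+\gamma(\pa_\alpha F_2+\pa_tF_3).
\]
Finally $dF_3\,\hat\cU=\hat Z_t\cdot Z_\alpha-Z_{t\alpha}\cdot\hat Z-\phi_\alpha$, in which we
insert the expression of $\hat Z$.

Varying $c$ and $\omega$ adds $\hat c\,(Z_\alpha,\Psi_\alpha)-\varpi\cdot\pa_\theta(X,Y,\Psi)$ to
$(Z_t,\Psi_t)$. This produces the remaining terms, and the error $-\hat cF_3$ in $dF_2$.
\end{proof}

Let $\Pi_0$ be the average in $\alpha$. On functions with zero $\alpha$-average consider
\begin{equation}\label{linsys}
\rho_t=\cG\phi,\qquad\phi_t=-(1-\Pi_0)(\fa\rho).
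\end{equation}
At a solution of $\cF=0$ this is the linearization of \eqref{WW}, written for
$\rho=x_\alpha\hat\eta(x)$ and $\phi=(\hat\psi-B\hat\eta)(x)$. In the variables
$w^\pm=2^{-1/2}(|k|^{-1/4}\rho\pm\ii|k|^{1/4}\phi)$ it reads $\ii w_t=H(\vphi)w$, with $H$
$J$-symmetric and $H=J|k|^{1/2}$ at rest. We put
\[
\cL(\cU)=\ii\omega\cdot\pa_\vphi+H .
\]

\section{Normal forms and approximate solutions}\label{sec:nf}

\subsection{Resonances}

\begin{lemma}\label{arith}
Let $\mathtt n=(\mathtt n_j)_{j\ne0}$ be a nonzero integer vector such that
\[
\sum_{j\notin S}|\mathtt n_j|\le2,\qquad\sum_j\mathtt n_jj=0,\qquad\sum_j\mathtt n_j\sqrt{|j|}=0 .
\]
Then $\sum_j\mathtt n_jT_{jk}\neq0$ for some $k\in S$.
\end{lemma}

\begin{proof}
Suppose not. Put $m_j=j\mathtt n_j$ and $f(t)=\sum_jm_j(t-|j|)_+$. Since $\sum m_j=0$, we have
$\sum_j m_j\min(|j|,t)=-f(t)$. Our assumption becomes
\begin{equation}\label{rec}
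m_k=-2f(|k|)/|k|,\quad\text{so that}\quad|\mathtt n_k|=2|f(|k|)|/k^2,\qquad k\in S.
\end{equation}
The hypotheses exclude that $\mathtt n$ is supported outside $S$. Let $R$ be the least $|k|$ with
$k\in S$ and $\mathtt n_k\neq0$.

Only sites outside $S$ contribute to $f(R)$. Counted with multiplicity there are at most two of
them, and each contributes at most $|j|(R-|j|)\le R^2/4$ in modulus. On the other hand
\eqref{rec} requires $|f(R)|\geq R^2/2$. So there are exactly two, both of modulus $R/2$, and
their contributions have the same sign. Changing the sign of $\mathtt n$ if needed, we get
$\sum_{j\notin S}m_j=R$, and $m_k=-R$ for each $k\in S$ with $|k|=R$.

For $t>R$, up to and including the next modulus in the support of $\mathtt n$, we then have
$f(t)=R^2/2$ if $S$ contains one of $\pm R$, and $f(t)=R(3R/2-t)$ if it contains both. In either
case $2|f(t)|<t^2$. By \eqref{rec} there is no next modulus.

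In the first case $\sum\mathtt n_j\sqrt{|j|}=\pm\sqrt{R/2}\pm\sqrt{R/2}\pm\sqrt R\neq0$. In the
second case $\sum m_j=-R\neq0$. Both contradict the hypotheses.
\end{proof}

\subsection{Formal invariant tori}
Write $2^{-1/2}(|\pa_x|^{-1/4}\eta+\ii|\pa_x|^{1/4}\psi)=\sum_{k\neq0}u_ke^{\ii kx}$. System
\eqref{WW} is Hamiltonian, of the form $\ii\dot u_k=\pa_{\bar u_k}\mathsf H$. We use the
following result of \cite{DZ,CW}; see also \cite{BFP} and \cite[\S3.2]{FG}, where $u_k$ is
normalized by a factor $\sqrt{2\pi}$.

\smallskip
\emph{The formal Birkhoff transformation which removes the cubic and the non-resonant quartic
monomials takes $\mathsf H$ to}
\begin{equation}\label{ZD}
\mathsf H_2+\mathsf H_4+O(u^5),\qquad\mathsf H_2=\sum_k\sqrt{|k|}\,|u_k|^2,\qquad
\mathsf H_4=\frac12\sum_{j,k}T_{jk}|u_j|^2|u_k|^2 .
\end{equation}

This transformation commutes with translations, with $x\mapsto-x$ and with $\psi\mapsto-\psi$.
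From now on $u$ denotes the Birkhoff variables. All monomials conserve momentum. So every
coefficient of a Poisson bracket is a finite sum, and each homogeneous term of the transformation
maps trigonometric polynomials to trigonometric polynomials.

Put $u_j=\e\sqrt{I_j}e^{\ii\vphi_j}$ for $j\in S$ and $u_k=\e z_k$ for $k\notin S$, and divide
the Hamiltonian by $\e^2$.

\begin{lemma}\label{formal}
A symplectic transformation, given by a formal power series $\mathrm{id}+O(\e)$, takes the
Hamiltonian to $h(I)+\sum_{k\notin S}\Omega_k(I)|z_k|^2+O(z^3)$. With $\Omega_k=\pa_{I_k}h$ for
$k\in S$,
\begin{equation}\label{Om}
\Omega_k(I)=\sqrt{|k|}+\e^2\sum_{j\in S}T_{kj}I_j+O(\e^3)\qquad\text{for all }k\neq0.
\end{equation}
The transformation commutes with translations and with $(u_k)\mapsto(\bar u_k)$. At each order it
involves finitely many harmonics in $\vphi$, and it is analytic in $I\in(0,\infty)^\nu$ outside
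finitely many rational hyperplanes.
\end{lemma}

\begin{proof}
The Hamiltonian is $\mathsf H_2+\e^2\mathsf H_4+O(\e^3)$. To a monomial
$f(I)e^{\ii\ell\cdot\vphi}z^\beta\bar z^{\beta'}$ attach the vector
$\mathtt n=(\ell,\beta-\beta')$. For $q=3,4,\dots$ we remove the monomials of order $\e^q$ with
$\mathtt n\neq0$ and of degree $0$, then $1$, then $2$ in $z$.

If $\sum\mathtt n_j\sqrt{|j|}\ne0$, we divide by this number and use a generator of order $\e^q$.
Otherwise we divide by the linear form $\sum_j\sum_{k\in S}\mathtt n_jT_{jk}I_k$, which is nonzero
by Lemma \ref{arith}, and use a generator of order $\e^{q-2}$. Such a generator commutes with
$\mathsf H_2$. Its bracket with $\e^2\mathsf H_4$ cancels the monomial, up to terms of the same
order whose degree in $z$ is higher by two. All other new terms have order at least $q+1$.

By induction, the terms of order $q\geq3$ have $|\ell|\le5(q-2)$. For bounded $\ell$, only
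finitely many $\mathtt n$ satisfy the hypotheses of Lemma \ref{arith}. Indeed a large normal site
$k$ must be accompanied by a second one $k'$, with $|k|-|k'|$ bounded. The frequency relation
then forces $|k|=|k'|$ and opposite signs in $\mathtt n$. So either the two cancel, or $k'=-k$,
which momentum conservation forbids for large $k$. Thus finitely many denominators occur at each
order. Every step respects the two symmetries.
\end{proof}

The torus $z=0$, $I=\mathrm{const}$, gives a formal solution $U(vx-\tilde\omega t)$ of
\eqref{WW}, with $\tilde\omega=(\Omega_j)_{j\in S}$ and $U=\e U_I+O(\e^2)$. Its coefficients are
trigonometric polynomials, with $\eta$ even and $\psi$ odd.

\subsection{Passage to Lagrangian variables}
Let $\pa_*=(\bB^{-1}\bar\omega)\cdot\pa_\xi$.

\begin{lemma}\label{lagsol}
For a suitable formal series $I=\xi+O(\e)$, this solution corresponds to a formal solution of
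$\cF=0$ with $\omega=p=\tilde\omega-cv$, $c=O(\e^2)$ and $(X,Y,\Psi)=O(\e)$. Its coefficients are
trigonometric polynomials, analytic in $\xi$ outside finitely many rational hyperplanes. Moreover:

\noindent{\rm(a)} $\av\sqrt\fa=1+\e^2\mu(\xi)+O(\e^3)$, where $\mu$ is rational and
$\pa_*\mu\not\equiv1$;

\noindent{\rm(b)} under \eqref{NR}, $\fa=1+\e^2\fa_2+O(\e^3)$, and $\fa_2$ contains no slow
harmonic, $\ell=0$ included.
\end{lemma}

\begin{proof}
We must find a coordinate $y=x+\beta$ in which the particles have constant velocity
$V'=(\pa_t+V\pa_x)y=c$. Then $\alpha=y-ct$.

Regard $V$ first as a formal series in $u$, where $\ii\dot u_k=\sqrt{|k|}u_k+O(u^3)$. A linear
and a quadratic term in $\beta$ remove from $V'$ all linear and quadratic monomials, except
$|u_k|^2$ and $u_k\bar u_{-k}e^{2\ii ky}$. The latter monomial is invariant under
$\psi\mapsto-\psi$, while $V'$ changes sign, so its coefficient vanishes.

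To find the coefficient of $|u_k|^2$, take $\eta=A\cos\vartheta$ and
$\psi=A|k|^{-1/2}\sin\vartheta$, with $\vartheta=kx-\sqrt{|k|}t$ and $A^2=2\sqrt{|k|}|u_k|^2$.
The linear part of $\beta$ is $A\operatorname{sgn}(k)\sin\vartheta$. The mean of
$\psi_x\beta_x-\eta_x|\pa_x|\psi$ is $A^2k\sqrt{|k|}$, the Stokes drift. Therefore
\begin{equation}\label{drift}
V'=2\sum_kk|k||u_k|^2+V_3(u)+V_4(u)+\cdots,
\end{equation}
where $V_q$ is homogeneous of degree $q$ in $u$, and the first sum does not depend on $y$.

On our solution $V'=2\e^2\sum_Sj|j|I_j+O(\e^3)$. We remove the nonconstant harmonics of order
$\e^q$, $q=3,4,\dots$, by further changes of $y$. The divisor is
\[
(\tilde\omega-cv)\cdot\ell=\bar\omega\cdot\ell+\e^2\ell\cdot\bB I+O(\e^3).
\]
So the change has order $\e^q$ if $\ell$ is not slow, and order $\e^{q-2}$ if it is. In both cases
the new terms are $O(\e^{q+1})$. Finally we solve $\tilde\omega-cv=p$ formally for $I$.

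(a) Use subscripts for Taylor coefficients in $\e$. We have $X_1=X'+X''$, where $X'$ is the
displacement of the linear wave and $X''$ comes from the slow harmonics of order $\e^3$ in
\eqref{drift}. For the linear wave $Y_{tt}=X'_\alpha$, so $\fa_1=-X''_\alpha$. The identity
$\av(\fa x_\alpha)=1$ gives $\av\fa_2=\av(X''_\alpha)^2$. Hence $\mu=\frac38\av(X''_\alpha)^2$.

Only the cubic form $V_3$, evaluated at the linear wave, contributes to $X''_\alpha$. Thus
\[
\mu=\sum_\ell b_\ell\,\frac{P_\ell(\xi)}{(\ell\cdot\bB\xi)^2},\qquad
P_\ell=\prod_j\xi_j^{|\ell_j|},
\]
with constants $b_\ell$. The sum runs over the slow $\ell$ with $|\ell|=3$, taken up to sign. For
such $\ell$ we have $\pa_*(\ell\cdot\bB\xi)=0$, and the forms $\ell\cdot\bB\xi$ are pairwise
non-proportional.

If $\pa_*\mu\equiv1$, no term of $\pa_*\mu$ has a pole. Then some $\pa_*P_\ell$ is a nonzero
multiple of $(\ell\cdot\bB\xi)^2$. This is impossible if $\ell$ involves three sites, because
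$\pa_*P_\ell$ then contains no square $\xi_j^2$. Otherwise $\pm\ell=2e_j-e_k$ with $|k|=4|j|$.
Then $\pa_*P_\ell$ does not contain $\xi_k^2$, whereas by \eqref{B} the coefficient of $\xi_k$ in
$\pm\ell\cdot\bB\xi$ is $(64-48\operatorname{sgn}(jk))|j|^3\neq0$.

(b) Under \eqref{NR}, the only generators of order $\e$ in Lemma \ref{formal} that move the torus
are linear in $z$, with $|\ell|\le4$. So the term of order $\e^2$ of $u$ has harmonics
$|\ell|\le4$. Up to order $\e^4$, the $y$-dependent part of \eqref{drift} then has harmonics
$0<|\ell|\le6$, none of which is slow. It follows that $X''_\alpha=0$, and that $X_\alpha$ and $Y$
have only harmonics $|\ell|\le4$ up to order $\e^2$. Hence $\fa_1=0$, $\av\fa_2=0$, and $\fa_2$
has only harmonics $|\ell|\le4$.
\end{proof}

From now on we fix $\xi^0\in(0,\infty)^\nu$ with rationally independent components and
$\pa_*\mu(\xi^0)\neq1$. Almost every point is of this kind. We let $\xi$ vary in a small closed
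cube $\cO$ centered at $\xi^0$, which we shrink finitely many times, independently of $\e$. Let
$\cU_0$ be the truncation of the formal solution at a large order $Q'$. Then
\begin{equation}\label{U0}
\|\cF(\cU_0)\|_s\le C_s\e^{Q'}\quad\text{for every }s.
\end{equation}

We also need formal Floquet solutions. Differentiate the transformations above on the torus, and
pass to the variables $w$. The directions $z_k$ and $\bar z_{-k}$ give, for each state $(\s,k)$
with $\s k\notin S$, a formal series $f_{\s,k}=e_{\s,k}+O(\e)$ such that
\begin{equation}\label{floq}
\cL f_{\s,k}=(\s\Omega_{\s k}-kc)f_{\s,k}.
\end{equation}
Here $e_{\s,k}$ is the basis vector, and the term $kc$ comes from $x=\alpha+ct+X$.

The tangential directions, taken in Cartesian coordinates rotating with the torus, give $2\nu$
formal traveling functions $e^{\ii\s\vphi_j}e_{\s,\s j}+O(\e)$, $j\in S$. On them $\cL$ acts by
the constant matrix
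\begin{equation}\label{tang}
\cD_{\rm tan}=\begin{pmatrix}A&A\\-A&-A\end{pmatrix},\qquad
A_{jk}=\sqrt{I_jI_k}\,\pa_{I_j}\pa_{I_k}h .
\end{equation}
This matrix is $J$-symmetric and nilpotent.

\section{Reduction of the linearized operator}\label{sec:red}

For a real diagonal operator $\Lambda$ put
$|\Lambda|_*=\sup(\jap k^{-1/2}|\Lambda_{\s,k}|+|\Delta_k\Lambda_{\s,k}|)$, derivatives in $\xi$
included.

\begin{proposition}\label{red}
For each $b$ there is $C_b$ with the following property. For every large $Q$ there is
$s_1=s_1(b,Q)$ such that, if $Q'\geq Q$ and
\[
\|\cU-\cU_0\|_{s_1}\le\e^Q,\qquad|\omega\cdot\ell|\geq\e^3|\ell|^{-\nu-1}\quad(\ell\neq0),
\]
then there is a $J$-unitary operator $\cW=\cW(\cU)$ for which
\begin{equation}\label{conj}
\cW^{-1}\cL(\cU)\cW=\ii\omega\cdot\pa_\vphi+\cD+\Lambda(\cU)+R(\cU).
\end{equation}

\noindent{\rm(a)} $\cD$ is smooth on $\cO$ and independent of $\vphi$ and $\cU$. It is the direct
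sum of a nilpotent tangential block of the form \eqref{tang}, with label $0$; of real numbers
$\lambda_{\s,k}$; and of finitely many Hermitian \emph{zone matrices}, with moderate derivatives.

\noindent{\rm(b)} $\Lambda$ is real, diagonal, independent of $\vphi$ and supported on
$|k|>\e^{-5}$. We have $|\Lambda|_*+|R|_b\le\e^{Q-C_b}$. In these norms $\Lambda$ and $R$ are
$\e^{-C_b}$-Lipschitz functions of $\cU\in H^{s_1}$.

\noindent{\rm(c)} The derivatives of order $i$ of $\cW^{\pm1}$ in $(\vphi,\xi)$ have moderate
norm from $\ell^2_s$ to $\ell^2_{s-i/2}$, for $i,|s|\le2b$ and at most $r+1$ derivatives in $\xi$.
The tangential components of $\cW^{-1}f$ differ from $e^{-\ii\s\vphi_j}f_{\s,\s j}$ by at most
$C\e\|f\|_{\ell^2_1}$.
\end{proposition}

The proof occupies the next four subsections.

\subsection{Block-diagonalization}
This step is standard; compare \cite{BBHM} and \cite[\S9]{FG}. Let $\Gamma$ be multiplication by
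$\frac14\log\fa$, compressed to functions of zero average. Substitute
$(\rho,\phi)\to(e^{-\Gamma}\rho,e^\Gamma\phi)$, which is a symplectic change. Since
$e^{\Gamma}=\fa^{1/4}$ up to a smoothing operator, \eqref{DN} shows that $H$ becomes
$J\sqrt\fa\,|k|^{1/2}$ modulo $\Sigma^0$.

If $H^{+-}\in\Sigma^{-i/2}$, conjugate by $e^G$, where
\[
G^{+-}=-\tfrac12\fa^{-1/2}|k|^{-1/2}H^{+-},\qquad G^{-+}=(G^{+-})^*,\qquad G^{\s\s}=0 .
\]
By Lemma \ref{calc} the new entry $H^{+-}$ lies in $\Sigma^{-(i+1)/2}$. For any given $M_0$,
finitely many such steps lead to
\[
\cL'=\ii\omega\cdot\pa_\vphi+J|k|^{1/2}+P(\cU),\qquad
P^{\s\s}-\s(\sqrt\fa-1)|k|^{1/2}\in\Sigma^0,\qquad P^{\s,-\s}\in\Sigma^{-M_0}.
\]
The map $\cU\mapsto P$ is smooth, vanishes when $X=Y=0$, and commutes with translations of
$\T^\nu$. Expanding $P(\cU_0)$ in $\e$ we get
\[
P(\cU)=\sum_{1\le q<Q}P_q+O(\e^Q).
\]
Here $P_q$ is $\e^q$ times a symbol of the above type, independent of $\e$ and $\cU$, with
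finitely many harmonics. Moreover $P_1$ has zero average.

\subsection{Resonant normal form}
Let $L$ bound the length of all harmonics occurring in products of the $P_q$ of total order less
than $Q$. In this subsection $|\ell|\le L$. Put $\cL_0=\ii p\cdot\pa_\vphi+J|k|^{1/2}$. The
commutator $[\cL_0,\cdot]$ multiplies the entries of a symbol by
\[
d^{\s'\s}(\ell,k)=\s'|k+v\cdot\ell|^{1/2}-\s|k|^{1/2}-p\cdot\ell .
\]
Fix $k_0$ large with respect to $|v|L$. An entry is \emph{low} if both its labels are at most
$k_0$ in modulus. On the other entries $|d|$ is bounded below if $\s'\ne\s$ or if $\ell$ is not
slow. If $\s'=\s$ and $\ell\neq0$ is slow, then
\begin{equation}\label{dslow}
d=\s\operatorname{sgn}(k)\frac{v\cdot\ell}{2|k|^{1/2}}\big(1+O(|k|^{-1})\big)-\e^2\ell\cdot\bB\xi .
\end{equation}
For such $\ell$ put
\[
\kappa_{\s,\ell}=\tfrac14\s\,t_\ell|t_\ell|,\qquad t_\ell=\frac{v\cdot\ell}{\ell\cdot\bB\xi^0}.
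\]
The components of $\bB\xi^0$ are rationally independent. So
$\kappa_{\s,\ell}=\kappa_{\s',\ell'}\neq0$ implies
$\s\ell/(v\cdot\ell)=\s'\ell'/(v\cdot\ell')$. Taking the scalar product with $v$ we obtain the
fact on which Section \ref{sec:nr} rests:
\begin{equation}\label{sep}
\kappa_{\s,\ell}=\kappa_{\s',\ell'}\neq0\quad\Longrightarrow\quad
\s=\s'\ \text{ and }\ \ell\parallel\ell' .
\end{equation}
Choose $\delta>0$ small, so that distinct numbers among $0$ and the $\kappa_{\s,\ell}$ differ by
at least $100\delta$. A \emph{zone} is a set of states
\[
\{(\s,k):|\e^4k-\kappa_{\s,\ell}|\le3\delta\},\qquad\kappa_{\s,\ell}\neq0 .
\]

Let $\chi_0$ be a smooth cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We define a
multiplier $\chi$ on the entries as follows.
\begin{itemize}
\item $\chi=1$ on the low entries, and on those with $\ell=0$ and $\s'=\s$.
\item $\chi=\chi_0\big((\e^4(k+\frac12v\cdot\ell)-\kappa_{\s,\ell})/\delta\big)$ on the other
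entries with $\s'=\s$ and $\ell$ slow.
\item $\chi=0$ on all the remaining entries.
\end{itemize}
Multiplication by $\chi$ preserves $J$-symmetry. Put $g(k)=(1+\e^2\jap k^{1/2})^{-1}$. If $\cO$ is
small compared with $\delta$, then \eqref{dslow} gives $|d|\geq C^{-1}(\e^2+\jap k^{-1/2})$ on the
support of $1-\chi$. Hence
\begin{equation}\label{invd}
(1-\chi)/d\in\Sigma(g\jap k^{1/2}).
\end{equation}

We conjugate $\cL'$ by $e^G$, with $G=\sum_{1\le q<Q}G_q$ independent of $\cU$. Give degree $q$ to
$P_q$ and $G_q$. The part of degree $q$ in the Lie series of $e^{-G}(\cL_0+\sum P_q)e^G$ is
$[\cL_0,G_q]+P'_q$, where $P_q'$ depends only on the $P_i$ and on $G_1,\dots,G_{q-1}$. We define
\[
G_q=-(1-\chi)P'_q/d,\qquad\cZ_q=\chi P'_q,\qquad\cZ=\textstyle\sum_q\cZ_q .
\]
By \eqref{invd}, Lemma \ref{calc}(a) and induction, the sign-diagonal parts satisfy
\begin{equation}\label{classes}
P'_q,\ \cZ_q\in\Sigma(\e^q\jap k^{1/2}),\qquad
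P'_q-P_q\in\Sigma(\e^qg\jap k^{1/2}),\qquad G_q\in\Sigma(\e^qg\jap k).
\end{equation}
Indeed a commutator with $G_q$ gains the factor $\e^qg$. The entries with $\s'\neq\s$ gain $\e^q$
and lose at most one order in each commutator. They remain as smoothing as we wish if $M_0$ is
large, and they do not affect \eqref{classes}. Note that $G\in\e^{-1}\Sigma^{1/2}$, so that Lemma
\ref{calc}(c) applies with exponents independent of $Q$.

We stop the Lie series of $e^{-G}\cL'e^G$ at the $m$-th commutator. Since
$g\le(\e^2\jap k^{1/2})^{-1/4}$, this commutator belongs to
\[
\Sigma(\e^mg^{m-1}\jap k^{1/2})\subset\e^{m/2}\Sigma^{1-m/8}.
\]
Given $b'$, take $m$ large and then $M_0$ large. The integral remainder is estimated by Lemma
\ref{calc}(c), and we obtain
\begin{equation}\label{afterA}
e^{-G}\cL'e^G=\ii\omega\cdot\pa_\vphi+J|k|^{1/2}+\cZ+\tilde P+R'.
\end{equation}
Here $\tilde P\in\e^{Q-1}\Sigma^{1/2}$ is sign-diagonal and $\e^{-Q}|R'|_{b'}$ is moderate. These
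two terms collect the terms of degree at least $Q$, the error $P-\sum P_q$, and the commutators
with $(\omega-p)\cdot\pa_\vphi$. The Diophantine condition has not been used so far.

\subsection{Reduction of the error}
We conjugate \eqref{afterA} by $e^{G'}$, where $G'=\sum_{0\le i<i_0}G'_i$ is sign-diagonal and
$G'_i\in\Sigma^{(1-i)/2}$. We choose $G'_i$ so that $[\ii\omega\cdot\pa_\vphi,G'_i]$ cancels the
nonzero harmonics of the term of order $(1-i)/2$ in the error, starting with $\tilde P$. This
requires a division by $\omega\cdot\ell$, whose cost is moderate.

The commutator of $G_i'$ with $J|k|^{1/2}+\cZ+\tilde P$ has order at most $-i/2$, because $\cZ$ is
sign-diagonal apart from finitely many entries. So each step gains half an order. The number
$i_0$ of steps and the index $b'$ above depend only on $b$. By Lemma \ref{calc}(c), the term
$\tilde P+R'$ is replaced by a real Fourier multiplier and a remainder, which are bounded in
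$|\cdot|_*$ and $|\cdot|_b$ by $\e^Q$ times a moderate factor.

All these operations are smooth in $\cU$, with moderate derivatives, except for the divisions.
For these we use
\[
\frac1{\omega\cdot\ell}-\frac1{\omega'\cdot\ell}
=\frac{(\omega'-\omega)\cdot\ell}{(\omega\cdot\ell)(\omega'\cdot\ell)} .
\]
This gives the Lipschitz bounds. Only finitely many derivatives of $\cU$ have been used, and this
determines $s_1$.

\subsection{Reduction of the normal form}
The operator $\cL_0+\cZ$ is a direct sum of three kinds of blocks: the low block $|k|\le k_0$, the
zones, and the remaining single states. We make each of them constant.

\emph{Low block.} Truncate at order $Q$ the formal solutions \eqref{floq} with $|k|\le k_0$, and
the tangential ones. Transform them by the first two conjugations, taken at $\cU=\cU_0$, and
project them on the low block. Since $G\in\e\Sigma^1$, they become the columns of a square matrix
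$W(\vphi)$ which equals, up to $O(\e)$, the rotation of the tangential states $(\s,\s j)$ by
$\s e_j$. By \eqref{afterA},
\begin{equation}\label{low}
(\cL_0+\cZ)W=W(\ii p\cdot\pa_\vphi+\cD_{\rm low})+O(\e^{Q-C'}),
\end{equation}
with $C'$ independent of $Q$. The matrix $\cD_{\rm low}$ is formed by the truncations of
\eqref{tang} and of the exponents in \eqref{floq}.

Both operators in \eqref{low} are $J$-symmetric. So $W^\dagger W=1+O(\e)$ commutes with
$\ii p\cdot\pa_\vphi+\cD_{\rm low}$ up to $O(\e^{Q-C'})$. Hence the $J$-unitary matrix
$W(W^\dagger W)^{-1/2}$ also satisfies \eqref{low}, and we conjugate by it.

\emph{Single states.} Here $\cZ$ is a real function of $\vphi$ with slow harmonics only. We remove
the nonzero harmonics by a phase factor, dividing by $p\cdot\ell=\e^2\ell\cdot\bB\xi$. What remains
is $\lambda_{\s,k}=\s|k|^{1/2}+\cZ^{\s\s}(0,k)$.

\emph{Zones.} By \eqref{sep}, all the harmonics of $\cZ$ in a given zone are multiples of one
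primitive vector $\ell_*$. Split the zone into residue classes modulo $v\cdot\ell_*$, and choose
an element $k_*$ in each class. Rotate the state $k$ by
\[
m_k=\frac{k-k_*}{v\cdot\ell_*}\,\ell_* .
\]
All states of the class now have label $k_*$, and the operator is constant. It is the Hermitian
band matrix with diagonal part $\s|k|^{1/2}-p\cdot m_k$, to which the entries of $\cZ$ are added.
This is a zone matrix.

These transformations do not depend on $\cU$, have moderate derivatives, and equal the identity
for $|k|>\e^{-5}$. We put into $R$ the errors coming from \eqref{low} and from $\omega-p$, and the
part $|k|\le\e^{-5}$ of the Fourier multiplier. Property (c) follows from Lemma \ref{calc} and
from $G\in\e\Sigma^1$. Proposition \ref{red} is proved. \qed

\subsection{The eigenvalues}
We call \emph{scalar} the states that are neither tangential nor in a zone. The ordered
eigenvalues of the zone matrices are Lipschitz in $p$. We regard them as the eigenvalues
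$\lambda_a$ of \emph{zone states}, which carry the sign of the zone and the label $k_*$. Their
directional derivatives are bounded by the norms of those of the matrix. Put
$\mathfrak e_a=\lambda_a-p\cdot\nabla\lambda_a$.

\begin{lemma}\label{eig}
{\rm(a)} For scalar states $|\nabla\lambda_{\s,k}|\le C|k|^{1/2}$. If $|k|>2k_0$ and
$|k-k'|\le|k|/2$, then $|\nabla(\lambda_{\s,k}-\lambda_{\s,k'})|\le C|k-k'||k|^{-1/2}$.

\noindent{\rm(b)} For each fixed $k$, $\lambda_{\s,k}=\s\Omega_{\s k}-kc+O(\e^3)$.

\noindent{\rm(c)} Uniformly for $|k|\geq\frac12\e^{-5}$, we have
$\mathfrak e_{\s,k}=\s|k|^{1/2}(1-\pa_*\mu+o(1))$ as $\e\to0$.

\noindent{\rm(d)} For zone states $|\nabla\lambda_a|\le C\e^{-4}$ and
$|v\cdot\nabla\lambda_a|\le7\delta\e^{-4}$.

\noindent{\rm(e)} Under \eqref{NR}, $\s_a\mathfrak e_a\geq\frac12|k_a|^{1/2}$ for all states with
$|k_a|\geq C$.
\end{lemma}

\begin{proof}
A derivative in $p$ costs $\e^{-2}$. Since $P_1$ has zero average,
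$\cZ^{\s\s}(0,\cdot)\in\e^2\Sigma^{1/2}$, which gives (a). By \eqref{classes} and Lemma
\ref{lagsol}(a),
\[
\cZ^{\s\s}(0,k)-\s\e^2\mu|k|^{1/2}\in\Sigma\big(\e^2+\e^2g\jap k^{1/2}+\e^3\jap k^{1/2}\big).
\]
This gives (c). In a zone $\nabla\cZ=O(\e^{-3})$, and $|v\cdot m_k|=|k-k_*|\le6\delta\e^{-4}$.
This gives (d).

Part (b) holds by construction if $|k|\le k_0$. For fixed $|k|>k_0$, transform $f_{\s,k}$ as we
did for the low block. Its $(\s,k)$ component $f=1+O(\e)$ satisfies the scalar equation
\[
(\ii p\cdot\pa_\vphi+\s|k|^{1/2}+\cZ)f=(\s\Omega_{\s k}-kc)f+O(\e^3).
\]
Divide by $f$ and average in $\vphi$.

Under \eqref{NR}, Lemma \ref{lagsol}(b) shows that $P_1$ and the slow harmonics of $P_2$ have
order zero. Hence $\cZ_1\in\e\Sigma^0$ and $\cZ_2\in\e^2\Sigma^0$. For scalar states we get
$\mathfrak e_{\s,k}=\s|k|^{1/2}+O(1+\e|k|^{1/2})$. In a zone $\nabla\cZ=O(\e^{-1})$, and
$|p\cdot m_k|\le C\delta\e^{-2}$ with $C$ independent of $\delta$. This gives (e) if $\delta$ is
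small.
\end{proof}

\section{Non-resonance conditions and clusters}\label{sec:nr}

In this section we represent the tangential block by a single scalar state $0$, with eigenvalue
and label zero. A \emph{relation} is a triple $(a,a',\ell)$ with $k_a-k_{a'}=v\cdot\ell$ and
$(a,\ell)\neq(a',0)$. Its divisor is
\[
d=\lambda_a-\lambda_{a'}-p\cdot\ell .
\]
A family of relations is \emph{regular} if $|\{p:|d|<t\}|\le Ct$ for all $t>0$, with a common
constant $C$.

\begin{lemma}\label{reg}
The relations are regular apart from a set of \emph{exceptional} ones. An exceptional relation has
$|\ell|\le C\e^{-4}$ and $|k_a|,|k_{a'}|\le\e^{-5}$, and it does not involve the state $0$. It
joins neither two scalar states of the same sign, nor states of different zones. Under
\eqref{NR} it does not join states of opposite signs.
\end{lemma}

\begin{proof}
Consider first two scalar states, and let $\kappa=\max(1,|k_a|,|k_{a'}|)$. If
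$|\ell|\geq C_1\sqrt\kappa$ with $C_1$ large, Lemma \ref{eig}(a) shows that a partial derivative of
$d$ is bounded away from zero. Let now $|\ell|<C_1\sqrt\kappa$, and fix $k_1$ large.

\emph{Case $\kappa\le k_1$.} There are finitely many such relations. By Lemma \ref{eig}(b) and
\eqref{Om}, the terms containing $c$ cancel, and
\[
d=\sum_j\mathtt n_j\sqrt{|j|}+\e^2\sum_j\sum_{k\in S}\mathtt n_jT_{jk}\xi_k+O(\e^3).
\]
Here $\mathtt n\neq0$ has zero momentum and at most two units outside $S$. By Lemma \ref{arith},
either $d$ or one of its partial derivatives is bounded away from zero.

\emph{Case $\kappa>k_1$, equal signs.} We have $|k_a-k_{a'}|\le C\sqrt\kappa$ and $\ell\neq0$.
Lemma \ref{eig}(a) gives $|\nabla d+\ell|\le|\ell|/(2\nu)$ if $k_1$ is large.

\emph{Case $\kappa>k_1$, opposite signs.} The radial derivative of $d/|p|$ is
$-(\mathfrak e_a-\mathfrak e_{a'})/|p|^2$. By Lemma \ref{eig}(c),(e) it has a fixed sign and is
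bounded away from zero if $\kappa>\e^{-5}$, or if \eqref{NR} holds. Otherwise we declare the
relation exceptional.

Next let $a$ be a zone state. By Lemma \ref{eig}(a),(d), a partial derivative of $d$ is bounded
away from zero if $|\ell|\geq C\e^{-4}$. Moreover
\[
v\cdot\nabla d=v\cdot\nabla(\lambda_a-\lambda_{a'})-(k_a-k_{a'})
\]
has a fixed sign and is large if $|k_a-k_{a'}|\geq20\delta\e^{-4}$. This covers $a'=0$ and
$|k_{a'}|>\e^{-5}$. By \eqref{sep} it also covers the states of all the other zones, \emph{of
either sign}. Under \eqref{NR}, the radial derivative covers the remaining relations between
opposite signs. We declare all other relations exceptional.
\end{proof}

Let $M=\e^{-6}$ and $\epsilon_1=M^{-3\nu-5}$. There are fewer than $M$ states with
$|k|\le\e^{-5}$, and exceptional relations have $|\ell|\le M$. We keep the parameters $p$ such that
\begin{equation}\label{keep}
|p\cdot\ell|\geq2\e^3|\ell|^{-\nu-1}\quad(\ell\neq0),\qquad\text{and}\qquad|d|\geq M\epsilon_1
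\end{equation}
for all the regular relations among these states with $|\ell|\le M^2$. The discarded parameters
have relative measure $O(\e)$.

Divide the range of $p$ into cubes of side $\epsilon_1M^{-2}$, neglecting those that meet its
boundary. Consider a cube $\mathcal Q$ containing a point $p^0$ that satisfies \eqref{keep}. A
\emph{link} is an exceptional relation with $|d(p^0)|<\epsilon_1$. A \emph{cluster} is a connected
component of the graph of links.

\begin{proposition}\label{blocks}
On $\mathcal Q$, after a further unitary conjugation, Proposition \ref{red} holds with $\cD$ a
direct sum of admissible blocks $\cD_{\mathcal C}$, each having a single label $k_{\mathcal C}$.
The blocks with $|k_{\mathcal C}|>\e^{-5}$, which we call \emph{high}, are the numbers
$\lambda_{\s,k}$. The other blocks have moderate number, size and $C^r$ norm. Moreover:

\noindent{\rm(a)} All the non-tangential blocks are Hermitian. Under \eqref{NR}, $J$ is definite on
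each of them.

\noindent{\rm(b)} Let $k_{\mathcal C}-k_{\mathcal C'}=v\cdot\ell$ and
$(\mathcal C,\ell)\neq(\mathcal C',0)$. For eigenvalues $\lambda,\lambda'$ of the two blocks,
\[
|\{p\in\mathcal Q:|\lambda-\lambda'-p\cdot\ell|<t\}|\le Ct\qquad\text{for }0<t<\epsilon_1/2 .
\]
\end{proposition}

\begin{proof}
Adding the links along a path shows that two distinct states of a cluster satisfy a relation with
$|\ell|\le M^2$ and $|d(p^0)|<M\epsilon_1$. By \eqref{keep} this relation is exceptional. By Lemma
\ref{reg}, a cluster therefore consists of states of at most one zone, together with at most one
scalar state of each sign. So one sign occurs at most once in it. Under \eqref{NR} only one sign
occurs. The state $0$ and the high states are isolated.

By the Diophantine condition in \eqref{keep}, the vectors $\ell$ add up to zero along every simple
cycle. So we can choose $m_a\in\Z^\nu$, with $|m_a|\le M^2$ and $m_a=0$ at one state of each
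cluster, such that $\ell=m_a-m_{a'}$ for every link $(a,a',\ell)$.

Group the eigenvalues of each zone matrix according to their cluster and their vector $m_a$.
Different groups are at least $\epsilon_1$ apart at $p^0$, since otherwise they would be linked
with $\ell=0$. They remain $\epsilon_1/2$ apart on $\mathcal Q$. The spectral projections of the
groups thus have moderate derivatives. Parallel transport along the segments from $p^0$ gives a
unitary matrix, with moderate derivatives, which splits the zone matrix into these groups.

Now rotate each group and each scalar state by its vector $m_a$. All states of a cluster then have
the same label, and we let $\cD_{\mathcal C}$ be the direct sum of the corresponding Hermitian
matrices. The error caused by $\omega-p$ goes into $R$. This gives (a).

The quantity in (b) is the divisor of the relation $(a,a',\ell+m_a-m_{a'})$, which is not a link.
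Either this relation is regular, or $|d|\geq\epsilon_1/2$ on $\mathcal Q$.
\end{proof}

\section{The Nash-Moser iteration}\label{sec:NM}

We work on a cube $\mathcal Q$ as above. In this section $C_0$ denotes exponents that depend only
on $\nu$ and may increase from line to line. We fix the constants in the following order, each
sufficiently large in terms of the previous ones.
\begin{enumerate}
\item The index $b$, large with respect to $C_0$ and to the index $s$ of Theorem \ref{main}.
\item $N_0=\e^{-B_0}$, where $B_0>2K$ is so large that the finitely many moderate quantities used
below, including $|\mathcal Q|^{-1}$ and the factors $M^C$ of Lemmas \ref{syl} and \ref{var}, are
at most $N_0^{1/100}$.
\item $Q\geq2bB_0$, and then $s_1\geq s+2b$ as in Proposition \ref{red}.
\item $A\geq4(Q+s_1)$, then $s_2\geq16AC_0$, then $Q'=2AB_0$.
\end{enumerate}
There is no circularity, because moderate exponents do not depend on $Q$ or $Q'$. We put
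$N_{n+1}=N_n^{1+1/(2A)}$.

We add to the list of blocks an auxiliary $1\times1$ zero block with label zero, which accounts
for the first Melnikov conditions. A \emph{triple} $(\mathcal C,\mathcal C',\ell)$ is always
required to satisfy $k_{\mathcal C}-k_{\mathcal C'}=v\cdot\ell$. When $\ell=0$ we also require that
the two blocks be distinct, and not be the tangential and the auxiliary one. The \emph{size} of
the triple is $\max(|\ell|,|k_{\mathcal C}|,|k_{\mathcal C'}|)$.

\begin{proposition}\label{iter}
There are decreasing closed sets $\mathcal Q_n\subset\mathcal Q$, functions $\cU_n$ and $J$-unitary
operators $\Phi_n$, with $\Phi_0=1$, such that the following holds on $\mathcal Q_n$.
\begin{enumerate}
\item[(I1)] $\|\cF(\cU_n)\|_{s_0}\le N_n^{-A}$ and $\|\cU_n\|_{s_2}\le N_n^{7s_2/8}$. For
$n\geq1$, $\|\cU_n-\cU_{n-1}\|_{s_1}\le N_{n-1}^{-A/2}$.
\item[(I2)] $|\omega_n\cdot\ell|\geq(1+2^{-n})\e^3|\ell|^{-\nu-1}$ for all $\ell\neq0$.
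\item[(I3)] $\cW(\cU_n)\Phi_n$ conjugates $\cL(\cU_n)$ to
$\ii\omega_n\cdot\pa_\vphi+\cD_n+R_n$, where
\[
|R_n|_0\le N_n^{-b/4},\qquad|R_n|_b\le N_n,\qquad\cD_n=\cD+\Lambda(\cU_n)+\sum_{m<n}[R_m].
\]
Here $[R_m]$ is the block diagonal part of $R_m(0)$, restricted to $|k|\le N_m$.
\item[(I4)] For every triple of size at most $N_n$, the map
\[
Y\mapsto(\cD_{n,\mathcal C}-\omega_n\cdot\ell)Y-Y\cD_{n,\mathcal C'}
\]
has, at each parameter, an inverse of norm at most $N_n^\tau$.
\end{enumerate}
The set removed at step $n$, beyond \eqref{keep}, has measure at most $N_n^{-1/4}$.
\end{proposition}

All blocks of $\cD_n$ are $J$-symmetric, hence admissible. For $n=0$, properties (I1)--(I3) follow
from \eqref{U0}, \eqref{keep} and Proposition \ref{red}. To get (I4) we remove the parameters for
which some divisor of size at most $N_0$ is smaller than $N_0^{-\nu-4}$. There are
$O(N_0^{\nu+2})$ such divisors, so Proposition \ref{blocks}(b) bounds the measure by $CN_0^{-2}$.
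Then Lemma \ref{syl} applies, and the term $\Lambda(\cU_0)$ is negligible.

We now pass from $n$ to $n+1$, and we write $N=N_n$.

\subsection{Reducibility step}
Let $\Pi R_n$ be the part of $R_n$ for which $|\ell|$ and both labels are at most $N$ in modulus.
Momentum conservation gives $|R_n-\Pi R_n|_0\le CN^{-b}|R_n|_b$. By (I4) we can solve, block by
block,
\[
[\ii\omega_n\cdot\pa_\vphi+\cD_n,G_n]+\Pi R_n=[R_n].
\]
The solution is $J$-skew, and $|G_n|_i\le N^{C_0}|R_n|_i$ for $0\le i\le b$. Conjugation by
$e^{G_n}$ replaces $R_n$ by $[R_n]+R_n'$, where
\begin{equation}\label{kam}
|R'_n|_0\le CN^{1-b}+N^{C_0-b/2},\qquad|R'_n|_b\le CN .
\end{equation}
Put $\Phi_{n+1}=\Phi_ne^{G_n}$. Then $\Phi_{n+1}^{\pm1}-1$ is supported on $|k|\le N$. By
induction,
\begin{equation}\label{Phi}
|\Phi_{n+1}^{\pm1}-1|_0\le N_0^{-1},\qquad
|\Phi_{n+1}^{\pm1}-1|_b+|\pa_\vphi\Phi_{n+1}|_b\le N^{C_0}.
\end{equation}

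\subsection{Approximate inverse}

\begin{lemma}\label{inv}
Let $f=(f_1,f_2,f_3)$ be real, with the parities of $\cF$, with $\av f_2=0$, and with frequencies
$|\ell|\le N/(2|v|)$. There is a variation $\mathcal Tf$, linear in $f$, with the parities of $\cU$
and with frequencies $|\ell|\le N$, such that
\begin{gather*}
\|d\cF(\cU_n)\mathcal Tf-f\|_{s_0}\le N^{-1}\|f\|_{s_0},\qquad
\|\mathcal Tf\|_{s_0}\le N^{C_0}\|f\|_{s_0},\\
\|\mathcal Tf\|_{s_2}\le N^{C_0}\big(\|f\|_{s_2}+N^{3s_2/4}\|f\|_{s_0}\big).
\end{gather*}
\end{lemma}

\begin{proof}
Call an operator on traveling functions \emph{local} if its Fourier matrix, with its derivatives
in $\xi$, satisfies
\[
\|A_{\ell\ell'}\|\le N^{C_0}\jap{\ell'}^{C_0}
\big(1+|\ell-\ell'|\jap{\ell'}^{-1/2}\big)^{-b/C_0}.
\]
A product of two local operators is local, with a larger $C_0$. To see this, use
$\jap{\ell'}\le C\jap{\ell''}(1+|\ell'-\ell''|\jap{\ell''}^{-1/2})$ in the matrix product.

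The following operators are local: derivatives; multiplication by the coefficients in Lemma
\ref{lin}; the operator $\pa_t^{-1}$, by (I2); the operators $\cW^{\pm1}$, by Proposition
\ref{red}(c); and $\Phi_n^{\pm1}$, by \eqref{Phi}. By interpolation $|R_n|_{b/8}\le N^{-b/8}$, so
$N^{b/8}R_n$ is local too.

We solve the system of Lemma \ref{lin}. Integration by parts in $\alpha$ gives
$\Pi_0\rho_j=\pa_{\theta_j}\Pi_0(x_\alpha Y)$ and $\Pi_0F_1=\pa_t\Pi_0(x_\alpha Y)$. So
$\Pi_0\rho_j=\pa_{\theta_j}\pa_t^{-1}\Pi_0F_1$, and we count it among the error terms. We put
$\Pi_0\rho=\pa_t^{-1}\Pi_0f_1$, which is possible since $f_1$ is odd.

The part of $(\rho,\phi)$ with zero $\alpha$-average must solve the inhomogeneous version of
\eqref{linsys}. We take as its right-hand side
\[
(1-\Pi_0)\Big[(f_1,\,f_2-\fa\Pi_0\rho)+\sum_j\varpi_jE_j+\sum_j\varpi'_jE'_j\Big],
\]
where $E'_j=(|j|^{1/4}\cos\theta_j,|j|^{-1/4}\sin\theta_j)$ and the $\varpi'_j$ are auxiliary
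unknowns. Write this equation as $\cL w=\tilde f$, and put $\mathcal V=\cW(\cU_n)\Phi_n$.

We have $E_j=\e\sqrt{2\xi_j}\,\pa_{\theta_j}E'_j+O(\e^2)$. By Proposition \ref{red}(c) and
\eqref{Phi}, the map from $(\varpi,\varpi')$ to the tangential part of
$(\mathcal V^{-1}\tilde f)(0)$ has an inverse of norm $O(\e^{-1})$. We choose $(\varpi,\varpi')$
so that this part vanishes.

Let $\mathcal E$ be the inverse of $\cD_n-\omega_n\cdot\ell$ on all the other components with
$|\ell|\le N/|v|$, extended by zero. It is local by (I4), applied with the auxiliary block. For
$w=\mathcal V\mathcal E\mathcal V^{-1}\tilde f$ we find
\[
\cL w-\tilde f=\mathcal V\big(R_n\mathcal E-\Pi_{|\ell|>N/|v|}\big)\mathcal V^{-1}\tilde f .
\]
By locality and the support of $f$, the corresponding error in $H^{s_0}$ is at most
$N^{C_0-b/C_0}\|f\|_{s_0}$.

Now take real parts, and project $(\rho,\phi)$ on the parity (even, odd). The equations are real
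and respect parity. The $E_j$ have the parity of $(f_1,f_2)$, and the $E'_j$ have the opposite
one. So the terms with $\varpi'$ disappear, and the error does not increase.

The $\alpha$-average of the second equation is only required modulo a constant, and it determines
$\Pi_0\phi$ through $\pa_t^{-1}$. The third equation, divided by $|Z_\alpha|^2$, determines
$\hat c$ as an average and then $\gamma$ through $\pa_t^{-1}$.

The resulting map $f\mapsto\hat\cU$ is local. Let $\mathcal T$ be obtained from it by deleting the
entries with $|\ell-\ell'|>N^{3/4}$. This adds an error $N^{C_0-b/C_0}\|f\|_{s_0}$, and it makes
the last two estimates of the lemma immediate. Finally (I1) and \eqref{tame} give
$\|\cF(\cU_n)\|_{C_0}\le N^{2C_0-A}$. So all the terms linear in $\cF$ that we have neglected
contribute at most $N^{-2}\|f\|_{s_0}$.
\end{proof}

\subsection{Newton step}
Let $f$ be the truncation of $\cF(\cU_n)$ to $|\ell|\le N/(2|v|)$, and put
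$\cU_{n+1}=\cU_n-\mathcal Tf$. By Lemma \ref{inv}, \eqref{tame} and Taylor's formula,
\begin{align*}
\|\cF(\cU_{n+1})\|_{s_0}&\le N^{-A-1}+N^{C_0-2A}+N^{C_0-s_2/8}\le N^{-A-1/2}=N_{n+1}^{-A},\\
\|\cU_{n+1}\|_{s_2}&\le N^{C_0+7s_2/8}\le N_{n+1}^{7s_2/8},\\
\|\cU_{n+1}-\cU_n\|_{s_1}&\le N^{C_0+s_1-A}\le N^{-A/2}.
\end{align*}
This proves (I1), and it keeps $\cU_{n+1}$ within $\e^Q$ of $\cU_0$.

Extend $\omega_{n+1}-p$ to $\mathcal Q$. Condition (I2) is inherited for $|\ell|\le N$. Imposing it
for $|\ell|>N$ removes a set of measure at most $N^{-1}$.

On the remaining set Proposition \ref{red} applies to $\cU_{n+1}$. The right-hand side of
\eqref{conj} changes by $\ii\Delta\omega\cdot\pa_\vphi+\Delta\Lambda+\Delta R$, where the three
increments are at most $N^{1-A/2}$. By \eqref{Phi}, conjugation by $\Phi_{n+1}$ turns this into
$\ii\Delta\omega\cdot\pa_\vphi+\Delta\Lambda$, plus a remainder whose norm $|\cdot|_b$ is at most
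$N^{C_0-A/2}$. Together with \eqref{kam}, this proves (I3).

\subsection{Measure estimates}
It remains to obtain (I4). For triples of size at most $N$ it is inherited, because the maps have
changed by less than $N^{-\tau-1}$, and $2N^\tau\le N_{n+1}^\tau$.

Put $N'=N_{n+1}\le N^{3/2}$. Extend $\omega_{n+1}-p$, $\Lambda(\cU_{n+1})$ and
$\sum_{m\le n}[R_m]$ to $\mathcal Q$. The extension is linear, so it preserves admissibility. These
corrections and their derivatives in $p$ are at most $N_0^{-1}$, in the norm $|\cdot|_*$ in the
case of $\Lambda$. The triples of size in $(N,N']$ are of two types.

\emph{Both blocks are high.} The map in (I4) is multiplication by a perturbation of a regular
divisor. The perturbation and its gradient are $O(N_0^{-1}|\ell|)$ if the signs are equal, and
$O(N_0^{-1}(|\ell|+\sqrt\kappa))$ in general. So the monotonicity found in the proof of Lemma
\ref{reg} persists. Requiring all these numbers to be at least $(N')^{-\nu-4}$ in modulus removes
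a set of measure $O((N')^{-2})$.

\emph{At least one block is not high.} Its label is at most $\e^{-5}$ in modulus, so
$|\ell|\geq N/(2|v|)$. Choose $j$ with $|\ell_j|\geq|\ell|/\nu$, and fix a line parallel to the
$p_j$-axis.

On this line apply Lemma \ref{var}, with $N'$ in place of $N$, to every block that is not high.
The union of the exceptional sets does not depend on $\ell$, and it has measure at most
$(N')^{-1/3}$. Outside it, the real parts of the eigenvalues of the approximating blocks are
$\sqrt{N'}$-Lipschitz. The high eigenvalues with $|k|\le N'$ are $C\sqrt{N'}$-Lipschitz
everywhere.

The slope of $\omega_{n+1}\cdot\ell$ is at least $|\ell_j|/2\geq C^{-1}(N')^{2/3}$ in modulus, and
so it dominates. For each pair $\lambda,\lambda'$ of these eigenvalues, the inequality
\[
|\operatorname{Re}\lambda-\operatorname{Re}\lambda'-\omega_{n+1}\cdot\ell|<(N')^{-\nu-4}
\]
therefore holds, outside the exceptional sets, on a set of measure at most $(N')^{-\nu-4}$. There
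are $O((N')^{\nu+2})$ such inequalities.

Where none of them holds, Lemma \ref{syl} bounds the inverse by $(N')^{\tau-1}$ for the
approximating blocks. Since these differ from the true blocks by at most $(N')^{-\tau}$, we obtain
(I4). By Fubini's theorem, the set where (I4) fails has measure $O((N')^{-1/3})$. Proposition
\ref{iter} is proved. \qed

\subsection{Conclusion of the proof of Theorem \ref{main}}
The total measure removed from $\mathcal Q$ in the iteration is
$O(N_0^{-1/4})=o(|\mathcal Q|)$. Hence the surviving parameters, over all the cubes, have relative
measure tending to one in $\cO$ as $\e\to0$.

For these parameters $\cU_n$ converges in $H^{s_1}$ to a solution $\cU_\infty$ of $\cF=0$, with
Diophantine frequency $\omega$ and with $\|\cU_\infty-\cU_0\|_{s_1}\le\e^Q$. Subtract from $Y$ the
constant value of $F_2$. Define $U(\theta+vX(\theta))=(Y,\Psi)(\theta)$ and
$\tilde\omega=\omega+cv$. Then $U(vx-\tilde\omega t)$ solves \eqref{WW}, and
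\[
\|U-U_\zeta\|_s=O(\e^2),\qquad\tilde\omega=\bar\omega+\e^2\bA\xi+O(\e^3).
\]

Suppose that $\ker\bA\cap\bar\omega^\perp=\{0\}$. Then
$|\bar\omega\cdot\ell|+|\bA\ell|\geq|\ell|/C$. Extend $\tilde\omega$ to $\cO$, after discarding
from each cube a boundary layer of relative width $\e$. For each $\ell\neq0$, either
$|\tilde\omega\cdot\ell|\geq|\ell|/C$, or a $\xi$-derivative of $\tilde\omega\cdot\ell$ is at least
$\e^2|\ell|/C$ in modulus. So we can also impose $|\tilde\omega\cdot\ell|\geq\e^3|\ell|^{-\nu-1}$,
at the cost of a set of relative measure $O(\e)$. This proves (i).

Since $|G_n|_{b/8}\le N_n^{C_0-b/8}$, the operators $\Phi_n^{\pm1}-1$ converge in the norm
$|\cdot|_{b/8}$. The limit $\mathcal V_\infty=\cW(\cU_\infty)\Phi_\infty$ is therefore bounded on
$\ell^2_s$, together with its inverse. It conjugates $\cL(\cU_\infty)$ to
$\ii\omega\cdot\pa_\vphi+\cD_\infty$.

The high blocks of $\cD_\infty$ are real numbers. By Proposition \ref{blocks}(a), the other
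non-tangential blocks are within $N_0^{-1}\le|\zeta|^K$ of Hermitian matrices. Under \eqref{NR}
they are $J$-symmetric with $J$ definite, hence Hermitian.

Finally, the traveling functions $E_j$ solve \eqref{linsys}. The maps in (I4) remain invertible in
the limit. So the $\mathcal V_\infty^{-1}E_j$ are $\nu$ independent constant vectors in the kernel
of the tangential block. Their $J$-products are multiples of
$\int(\rho_j\phi_k-\rho_k\phi_j)d\alpha$. This quantity is odd in $\vphi$ and constant, so it
vanishes. The span of these vectors is thus its own $J$-orthogonal complement. It contains the
range of the block, because the range is $J$-orthogonal to the kernel. Hence the tangential block
has square zero. This proves (ii) and (iii).

The interiors of countably many cubes $\cO$ cover almost all of $(0,\infty)^\nu$. Let
$\mathfrak A$ be the union, over these cubes and over the sufficiently small $\e=2^{-m}$, of the
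sets of surviving amplitudes $\zeta=\e^2\xi$. Finitely many of the cubes cover $(0,4)^\nu$ up to
an arbitrarily small measure. Hence $\mathfrak A$ has density one at the origin. \qed

\end{document}
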